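# Statistics of Random Knot Diagrams on Large Lattices: Linear Growth of the Jones Polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Jones polynomial of a dense random knot whose diagram fills a square lattice with $N=L\times L$ independent crossings. For every impurity concentration $0<p<1$, the span of the polynomial is proved to be of order $N$ with probability tending to one. For $p=1/2$, the highest power $n$ obeys
$$0.003<\liminf\langle n/N\rangle\le\limsup\langle n/N\rangle\le 23/72<0.32 .$$
This establishes the linear growth found numerically by Vasilyev and Nechaev and excludes their extrapolated value $0.334(8)$. The lower bound follows from an inequality between the span and the knot determinant, which we show to be exponentially large in $N$. The upper bound follows from critical percolation.

## 1. Introduction

Polynomial knot invariants are partition functions, so a random knot can be treated as a spin system with quenched disorder. A basic question about any such system is whether its free energy is proportional to its volume. In topological terms, one asks whether the degree of the invariant is proportional to the number of crossings.

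For dense lattice knots, the connection with a disordered Potts model goes back to Grosberg and Nechaev [1]. Vasilyev and Nechaev [2] computed the highest power $n$ of the Jones polynomial on lattices with $L\le 11$. For equally probable crossings they extrapolated the "knot complexity"
$$\eta=\lim_{N\to\infty}\langle n/N\rangle\approx0.334(8).$$
They later observed linear growth on strips of widths 3 and 5 as well [3].

The usual argument for additivity of the free energy does not prove this growth. The statistical weights have both signs, and the cancellations can be complete: a diagram without impurities has Jones polynomial 1 for every $N$.

For self-avoiding polygons and for uniformly chosen diagrams, linear growth can be deduced from a positive density of small knots tied along the chain [4, 5]. That argument is unavailable here, because a rectangular piece of the lattice is always a braid and contains no knotted arc. It is known that the present diagrams, also called potholder diagrams, represent every knot [6]. Averages of finite-type invariants are known for related ensembles [7, 8]. We know of no earlier proof of linear growth of the Jones polynomial in this model.

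Our lower bound has three steps.

1. The span of the polynomial is bounded below in terms of its value at $t=-1$.
2. At this point the model is Gaussian, and its transfer matrix expands volumes exponentially in $N$. We show this by a spectral gap argument in the manner of Furstenberg and Virtser [9].
3. Closing the threads could still cancel this growth through small eigenvalues of a random-bond Laplacian. We prove that their total effect is $e^{o(N)}$.

The third step borrows ideas from the Anderson model with Bernoulli disorder. The combination of monotone perturbations with unique continuation comes from [10, 11], and the argument with growing squares from [12]. The eigenvalue counts adapt the dimension argument of [13] and the integrality argument of [14]. The results of [10, 11] and their recent developments [15] concern random potentials. The estimate needed here, for bonds of random sign at zero energy, is derived in full.

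Section 2 defines the model, and Section 3 carries out the first two steps. The bounds are obtained in Section 4 and discussed in Section 5. The Appendix contains the third step.

## 2. Lattice knots: model and notation

### 2.1. The ensemble and the Jones polynomial

Let $L$ be odd. Take $L$ vertical and $L$ horizontal threads, crossing at the points $e=(i,j)$ of $\Lambda=\{1,\dots,L\}^2$. Here $i$ numbers the columns and $j$ the rows. Join the $4L$ ends in consecutive pairs around the boundary, starting with the two ends at the lower left corner. The result is a single closed curve.

Put $\epsilon_e=+1$ if the horizontal thread passes above, and $\epsilon_e=-1$ (an impurity) otherwise. The signs are independent, with $\mathbb P(\epsilon_e=-1)=p\in(0,1)$. We write $\bar p=\min(p,1-p)$ and denote averages by $\langle\cdot\rangle$. Positive constants $c,C$ depend only on $p$ and may change from line to line. The size $L$ is assumed large, and "with high probability" means with probability tending to one as $L\to\infty$.

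The Jones polynomial is given by Kauffman's sum [16],
$$V(t)=(-A)^{-3\,\mathrm{Wr}}\sum_\omega A^{N-2l(\omega)}(-A^2-A^{-2})^{S(\omega)-1},\qquad t=A^4. \tag{1}$$
Here $\mathrm{Wr}$ is the writhe, $\omega$ runs over all splittings of the diagram, $l(\omega)$ counts the splittings of type $B$, and $S(\omega)$ counts the loops. The other common convention, $t=A^{-4}$, gives the same results below.

Let $n$ and $n_{\min}$ be the highest and lowest powers of $t$. The span $D=n-n_{\min}$ satisfies $0\le D\le N$ [16, 17]. Reversing all signs replaces $t$ by $t^{-1}$, so
$$\langle n\rangle_p+\langle n\rangle_{1-p}=\langle D\rangle_p . \tag{2}$$

### 2.2. The knot determinant and a random-bond Laplacian

The threads divide the square into regions $(i,j)$, $0\le i,j\le L$, where region $(i,j)$ lies to the upper right of the point $(i,j)$. The regions with $i+j$ even are the $N_p=(L+1)^2/2$ sites of the Potts lattice, a piece of a square lattice turned through $\pi/4$.

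Each crossing $e=(i,j)$ is a bond of this lattice, with sign $b_e=(-1)^{i+j}\epsilon_e$. For a real function $u$ on the sites, define its gradient $g=\nabla u$ by
$$g_{ij}=\begin{cases}u(i,j)-u(i-1,j-1),& i+j\text{ even},\\ u(i-1,j)-u(i,j-1),& i+j\text{ odd}.\end{cases}$$
Impose $u(0,0)=0$, and let $H$ be the matrix of the quadratic form $\sum_e b_eg_e^2$. It is a symmetric integer matrix with $\|H\|\le8$. It is the Goeritz matrix of the diagram, and therefore [17]
$$|V(-1)|=|\det H|. \tag{3}$$
The determinant of a knot is odd, so $H$ is always invertible.

Order the eigenvalues of $H$ so that $|\lambda_1|\le|\lambda_2|\le\cdots$, and put
$$\Xi=\sum_{k=1}^{2L-1}\max\{0,-\ln|\lambda_k|\}. \tag{4}$$

## 3. Auxiliary constructions

### 3.1. An inequality between the span and the determinant

Consider any knot diagram with $N$ crossings, and a generic height function having $\mu$ maxima on it. The sum in (1), multiplied by $-A^2-A^{-2}$, is a product of operators on tensor powers of $\mathbb C^2$ [16]. Each extremum contributes the vector or covector
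$$v=\mathrm iA\,|12\rangle-\mathrm iA^{-1}|21\rangle ,$$
and each crossing contributes $R=A+A^{-1}vv^{\top}$ or its inverse.

The operator $R$ multiplies $|11\rangle$ and $|22\rangle$ by $A$. On the other two basis vectors it equals
$$\begin{pmatrix}0&A^{-1}\\A^{-1}&A-A^{-3}\end{pmatrix}.$$
Take $t=e^{\mathrm i\varphi}$ and $y=\sin(\varphi/2)$. Since $|A-A^{-3}|=2|y|$, this matrix has singular values $\sqrt{1+y^2}\pm|y|$. Hence $\|R^{\pm1}\|\le e^{|y|}$. Also $\|v\|=\sqrt2$, and $|A^2+A^{-2}|\ge1$ for $|y|\le1/2$. It follows that
$$|V(e^{\mathrm i\varphi})|\le2^\mu e^{Nx}\qquad\text{for }|y|\le x\le1/2 .$$

The function $|V(e^{\mathrm i\varphi})|^2$ is a polynomial of degree $D$ in $\cos\varphi$, and so of degree $2D$ in $y$. By the extremal property of Chebyshev polynomials, its value at $y=1$ is at most $(2/x)^{2D}$ times its maximum on $[-x,x]$. We have proved the following.

**Statement 1.** *For every knot diagram and every $0<x\le1/2$,*
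$$\ln|V(-1)|\le\mu\ln2+Nx+D\ln(2/x). \tag{5}$$

For our diagrams we use the height $i+j$. Only the $2L$ closing arcs then have extrema, so $\mu\le CL$.

### 3.2. The transfer matrix at $t=-1$

Let $H^\circ$ consist of the rows of $H$ at the interior sites $1\le i,j\le L-1$. Exactly $2L-1$ rows are omitted, so $\mathcal K=\ker H^\circ$ has dimension $2L-1$.

The equations $H^\circ u=0$ say that $\epsilon_eg_e$ is the gradient (upper value minus lower value) of a function on the odd regions. Combine that function and $u$ into one function $f$ on all regions, normalized by $f(0,0)=f(1,0)=0$. The equations become
$$f(i,j)=f(i-1,j-1)+\epsilon_{ij}\,[f(i-1,j)-f(i,j-1)]. \tag{6}$$

We solve (6) row by row, from left to right, starting from the values on the left and lower boundaries. Let $\phi_d$ be the latest value on the diagonal $i-j=d$, and put $w_d=\phi_{d-1}-\phi_{d+1}$ for $|d|\le L-1$. A crossing of sign $\epsilon$ on diagonal $d$ acts by
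$$w_{d+1}\to w_{d+1}+\epsilon w_d,\qquad w_{d-1}\to w_{d-1}-\epsilon w_d, \tag{7}$$
where variables outside the range are omitted. The transfer matrix $T\in SL(2L-1,\mathbb Z)$ is the ordered product of these $N$ maps.

Let $J$ map the initial vector $w$ to the solution $u$. It takes $\mathbb Z^{2L-1}$ onto the lattice of all integer vectors of $\mathcal K$. Each coordinate of $w$ or of $Tw$ is a signed sum of at most two adjacent boundary values of $g$. Thus $\|w\|^2+\|Tw\|^2\le C\|Jw\|^2$, and
$$\det(J^\top J)\ge e^{-CL}\det(1+T^\top T).$$

The integer lattices in a rational subspace and in its orthogonal complement have equal covolumes [18]. The rows of $H^\circ$ are independent integer vectors spanning $\mathcal K^\perp$. Therefore
$$\det(H^\circ H^{\circ\top})\ge\det(J^\top J).$$

Finally, $H^\circ H^{\circ\top}$ is a principal submatrix of $H^2$. By interlacing, its determinant is at most $\prod_{k\ge2L}\lambda_k^2$. Together these inequalities give the next statement.

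**Statement 2.** *For every configuration of crossings,*
$$\ln|\det H|\ge\tfrac12\ln\det(1+T^\top T)-\Xi-CL. \tag{8}$$

### 3.3. Averaging over the disorder

Put $\psi(w)=e^{-\pi\|w\|^2}$, so that $\|\psi\|_{L^2}\le1$. Gaussian integration gives
$$\det(1+T^\top T)^{-1/2}=\int\psi(w)\,\psi(Tw)\,dw. \tag{9}$$
Each map (7) preserves volume and so acts unitarily on $L^2$. By independence, the average of (9) is a matrix element of a product of averaged unitary operators. Group the crossings of each row into $(L-1)/2$ consecutive pairs, with one left over. We estimate the norm of the averaged operator of a pair.

On the plane $(x,y)=(w_d,w_{d+1})$ a pair acts by $y\to y+\epsilon x$, followed by $x\to x-\epsilon'y$. The other coordinates are translated by amounts depending only on $x$, $y$ and the signs. Taking the $L^2$ norm in those coordinates and using the triangle inequality reduces the estimate to $L^2(\mathbb R^2)$. For $p=1/2$ the operator there is
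$$\tfrac14(U_1+U_1^{-1})(U_2+U_2^{-1})=\tfrac14\,U_1^{-1}(1+U_1^2)(1+U_2^2)\,U_2^{-1},$$
where $U_1,U_2$ represent the two elementary shears.

The squared shears $\mathsf a,\mathsf b$ freely generate a discrete subgroup of $SL(2,\mathbb R)$. The representation on $L^2(\mathbb R^2)$ is induced from the trivial representation of the unipotent subgroup, which is amenable. It is therefore weakly contained in the regular representation, and this remains true on restriction to a discrete subgroup [19]. So it suffices to bound $\|(1+\mathsf a)(1+\mathsf b)\|$ in the regular representation of the free group.

The elements $|1+\mathsf a|^2$ and $|1+\mathsf b|^2$ are free and have moments $\binom{2k}{k}$. Each has $S$-transform $(z+2)/(4z+4)$, and $S$-transforms of free elements multiply [20]. The moment series $z(\tau)=\sum_{k\ge1}m_k\tau^k$ of their product is thus the inverse function of
$$\tau(z)=\frac{z(z+2)^2}{16(1+z)^3}.$$
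We have $\tau'>0$ on $[0,2)$ and $\tau(2)=2/27$. Since $m_k\ge0$, Pringsheim's theorem shows that the series converges for $|\tau|<2/27$. Hence
$$\|(1+\mathsf a)(1+\mathsf b)\|^2=\lim_k m_k^{1/k}\le27/2 ,$$
and the operator of a pair has norm at most $\sqrt{27/32}$.

For general $p$, the law of two signs is a mixture containing the uniform law with weight $4\bar p^2$. The norm is then at most $e^{-2\kappa}$, where
$$\kappa=\kappa(p)=-\tfrac12\ln\Big[1-4\bar p^{\,2}\big(1-\sqrt{27/32}\,\big)\Big]>0. \tag{10}$$
There are $L(L-1)/2$ pairs, so the average of (9) is at most $e^{-\kappa L(L-1)}$. Markov's inequality gives the following.

**Statement 3.** *With probability at least $1-e^{-L}$,*
$$\tfrac12\ln\det(1+T^\top T)\ge\kappa N-CL .$$

## 4. Results

### 4.1. The lower bound

In the Appendix we prove that $\Xi/N\to0$ in probability (Statement A5). By (3) and Statements 2 and 3, it follows that $\ln|V(-1)|\ge(\kappa-o(1))N$ with high probability. Substitute this in (5), taking $x=\kappa/7$ and $\mu\le CL$. This yields our main result.

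**Theorem 1.** *Let $0<p<1$, let $\kappa$ be given by (10), and put*
$$\sigma(p)=\frac{6\kappa}{7\ln(14/\kappa)}>0 .$$
*For every $\varepsilon>0$, with high probability,*
$$|V(-1)|\ge e^{(\kappa-\varepsilon)N}\qquad\text{and}\qquad(\sigma(p)-\varepsilon)N\le D\le N .$$

At $p=1/2$ we have $\kappa=\frac14\ln\frac{32}{27}>0.0424$ and $\sigma>0.0062$. Since $D\ge0$ always, equation (2) gives $\liminf\langle n/N\rangle>0.003$.

### 4.2. The upper bound and critical percolation

Let $p=1/2$, and let $S_A$ be the number of loops when all splittings are of type $A$. Changing one splitting to type $B$ lowers the power of $A$ in its weight by two and changes the number of loops by one. It cannot raise the degree of the corresponding term of (1). Consequently
$$4n\le N+2S_A-2-3\,\mathrm{Wr}. \tag{11}$$

Call a bond open if its $A$-splitting joins its two sites. This is bond percolation with probability $1/2$. If there are $N_o$ open bonds and $N_c$ clusters, Euler's formula gives $S_A=2N_c+N_o-N_p$. Since $\langle N_o\rangle=N/2<N_p$ and $\langle\mathrm{Wr}\rangle=0$,
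$$\langle n\rangle\le N/4+\langle N_c\rangle. \tag{12}$$

Use the axes of the Potts lattice, and count each cluster by the leftmost site of its lowest row. Such a site must satisfy three conditions.

1. Its left bond is closed. This has probability $1/2$.
2. No open path goes from it zero or more steps right and then one step down. The probability $r$ that such a path exists obeys $r=\frac12+\frac14r$. So $r=2/3$, and the condition has probability $1/3$.
3. No open path goes one step up, one or more steps left, and one step down. This has probability $1-\frac14r=5/6$.

These conditions involve disjoint sets of bonds, so their joint probability on the infinite lattice is $5/36$. The correction on a finite lattice decays exponentially with the distance to the boundary. Thus
$$\langle N_c\rangle\le\tfrac5{36}N_p+CL\le\tfrac5{72}N+CL .$$
Reversing one crossing changes the right side of (11) by a bounded amount, so its variance is $O(N)$. Together with Section 4.1, this proves the second result.

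**Theorem 2.** *For $p=1/2$,*
$$0.003<\liminf_{L\to\infty}\Big\langle\frac nN\Big\rangle\le\limsup_{L\to\infty}\Big\langle\frac nN\Big\rangle\le\frac{23}{72}=0.3194\ldots$$
*Moreover, $n\le(23/72+\varepsilon)N$ with high probability for every $\varepsilon>0$.*

The exact solution of Temperley and Lieb gives $(3\sqrt3-5)/2$ clusters per site for critical bond percolation [21]. Using this value in (12) in place of $5/36$ lowers the upper bound to $(3\sqrt3-4)/4=0.2990\ldots$ Theorem 2 does not depend on that solution.

## 5. Conclusions

1. For every $0<p<1$, the span of the Jones polynomial of a typical dense lattice knot is of order $N$. The span bounds the crossing number from below [16, 17], so the polynomial certifies that a fixed fraction of the crossings cannot be removed.

2. At $p=1/2$ the mean highest power is of order $N$, as predicted in [2]. Every limit point of $\langle n/N\rangle$ lies in $(0.003,\,23/72]$. The extrapolated value $0.334(8)$ lies outside this interval, together with its error bar.

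3. The knot determinant grows exponentially with the area of the diagram. Inequality (5), which converts this into growth of the span, holds for arbitrary knot diagrams.

4. We have not proved that $\langle n/N\rangle$ converges or that $n$ is asymptotically Gaussian. For $n$ itself, as opposed to its mean or the span, Theorem 1 and mirror symmetry give only $\mathbb P(n\ge0.003N)\ge\frac12-o(1)$ at $p=1/2$. The constants are not optimized, and the error terms decay too slowly to describe the small lattices of [2].

## Appendix. Small eigenvalues of the Laplacian with random ferro- and antiferromagnetic bonds

Put $s_0=L/\ln L$ and $s_1=L\ln^2L$. Let $W_s$ be the span of the eigenvectors of $H$ with $|\lambda|\le e^{-s}$, and let $\nu(s)=\dim W_s$. Define
$$\gamma_s(e)=\max\{|(\nabla u)_e|:\ u\in W_s,\ \|u\|\le1\},\qquad B_s=\{e:\gamma_s(e)>e^{-s/5}\}.$$
By (4),
$$\Xi=\int_0^\infty\min\{\nu(s),2L-1\}\,ds\le2Ls_0+\int_{s_0}^\infty\nu(s)\,ds. \tag{13}$$
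We shall bound $\nu(s)$ in terms of $|B_s|$, show that $B_s$ has small density, and then show that $\nu(s_1)=0$ with high probability.

### A.1. Propagation of the gradient

Write
$$\alpha_{ij}=g_{ij}-g_{i+1,j},\qquad\beta_{ij}=\epsilon_{ij}g_{ij}-\epsilon_{i+1,j}g_{i+1,j}.$$
For $g=\nabla u$ and $1\le i,j\le L-1$, direct substitution gives
$$\alpha_{ij}+\alpha_{i,j+1}=0\quad(i+j\text{ odd}),\qquad\beta_{ij}+\beta_{i,j+1}=(Hu)(i,j)\quad(i+j\text{ even}). \tag{14}$$
Conversely, the first set of equations implies that $g$ is a gradient.

Call a function $g$ on a rectangle of crossings a *$\theta$-solution* if the left sides of (14) have modulus at most $\theta$ there. For $\theta=0$ call it *exact*. The gradient of a unit vector of $W_s$ is an $e^{-s}$-solution. Rows and columns are exchanged by the symmetry $g_{ij}\to(-1)^{i+j}g_{ji}$, $\epsilon_{ij}\to\epsilon_{ji}$.

In a rectangle with $a$ columns and $h$ rows, a *cross* is the union of a row and a column. A *skeleton* consists of the first or the last column together with one crossing in each other column.

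Each equation (14) connects four neighbouring values with coefficients $\pm1$. Hence arbitrary data on a cross or on a skeleton extend uniquely to an exact solution, by a linear map with integer coefficients. For a $\theta$-solution,
$$|g|\le\theta\text{ on a cross}\ \Longrightarrow\ |g|\le4^{a+h}\theta, \tag{15}$$
$$|g|\le\theta\text{ on a skeleton}\ \Longrightarrow\ |g|\le(3h)^a\theta. \tag{16}$$
For (15), use induction on the $\ell^1$ distance from the centre of the cross. For (16), suppose one column is bounded by $K\ge\theta$. Consecutive moduli in the next column then differ by at most $3K$, so that column is bounded by $3hK$.

### A.2. Counting the small eigenvalues

Suppose that $s\ge C_0L$, with $C_0$ a large constant, and that $\gamma_s\le e^{-s/6}$ at all but $q$ crossings of some cross of $\Lambda$. For $x\in\mathbb R^q$, let $\nabla u^x$ be the exact solution equal to $x$ at those $q$ crossings and to zero on the rest of the cross.

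The map $\Phi:x\mapsto Hu^x$ has integer entries and norm at most $e^{CL}$. It is injective because $H$ is invertible. So the product of its $q$ singular values, $\sqrt{\det\Phi^\top\Phi}$, is at least 1.

For a unit vector $u\in W_s$, let $x$ be the values of $\nabla u$ at the $q$ crossings. By (15), $\|u-u^x\|\le e^{CL-s/6}$. It follows that $\|x\|\ge e^{-CL}$ and, if $C_0$ is large enough, that $\|\Phi x\|\le e^{-s/7}\|x\|$. Thus $\Phi$ has at least $\nu(s)$ singular values not exceeding $e^{-s/7}$. Comparison with their product gives
$$\nu(s)\le CqL/s. \tag{17}$$
By averaging over rows and columns, some cross has $q\le2|B_s|/L$.

Now let $s_0\le s\le C_0L$. Take $h=\lfloor cs\rfloor$, with $c$ so small that $h\le L$ and $4^{2h}\le e^{s/10}$. Some grid of rows and columns with spacing $h$ contains at most $2|B_s|/h$ points of $B_s$.

If $\nu(s)$ exceeded this number, some unit vector $u\in W_s$ would have zero gradient at all those points. Every $h\times h$ square contains a cross of the grid, so (15) would give $|\nabla u|\le e^{-s/10}$ everywhere. This contradicts $\|u\|=1$ and $u(0,0)=0$. The two ranges of $s$ give the same conclusion.

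**Statement A1.** *For every configuration and every $s\ge s_0$, $\ \nu(s)\le C|B_s|/s$.*

### A.3. Blocks with a fixed number of negative modes

A *block* is a square of $3k\times3k$ interior sites, taken in the axes of the Potts lattice. Divide it into $k^2$ cells of size $3\times3$, numbered $0,\dots,k^2-1$.

We define patterns of signs on the bonds touching the block, of which there are at most $24k^2$. In the pattern $\Pi_0$, the four bonds at the centre of each cell have $b_e=-1$, and all others have $b_e=+1$. Choose one central bond $e_m$ in cell $m$, and obtain $\Pi_{m+1}$ from $\Pi_m$ by making $e_m$ positive. Fix all other signs in the lattice, and let $H_m$ be the matrix corresponding to $\Pi_m$.

Consider the form $H_m$ on functions supported in the block. It is negative definite on the $k^2$-dimensional space of functions supported at the cell centres.

Next consider the subspace, of codimension $k^2$, on which each central value is the mean of its four neighbours $u_1,\dots,u_4$. Let $v_i$ be the corner value between $u_i$ and $u_{i+1}$. In $\Pi_0$ the twelve bonds of a cell contribute
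$$2\sum_{i=1}^4\Big(v_i-\frac{u_i+u_{i+1}}2\Big)^2+\frac14(u_1-u_2+u_3-u_4)^2 ,$$
and in $\Pi_m$ they contribute at least this much. If this expression is zero and $u$ vanishes on one side of the cell, then $u$ vanishes on the whole cell. The bonds between cells and the bonds leaving the block are positive. Proceeding inward from the boundary, we conclude that the form is positive definite on this subspace.

The restriction of $H_m$ to the block therefore has exactly $k^2$ negative eigenvalues and no zero eigenvalue, for every $m$. It is an integer matrix of norm at most 8, so it has no eigenvalue in $[0,E_0]$, where $E_0=8^{-9k^2}$.

Let $\mathcal N_m(E)$ count the eigenvalues of $H_m$ not exceeding $E$. Since $H_{m+1}=H_m+2\nabla_{e_m}\nabla_{e_m}^\top$, the difference $\xi_m=\mathcal N_m-\mathcal N_{m+1}$ takes only the values 0 and 1. The restriction of $H_m$ to the complement of the block does not depend on $m$, and the coupling between the two parts has rank at most $24k$. Hence
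$$\sum_m\xi_m(E)=\mathcal N_0(E)-\mathcal N_{k^2}(E)\le48k\qquad(0\le E\le E_0). \tag{18}$$

Let $s\ge100k^2$, $\zeta=e^{-s}$, and $Y_m=\nabla_{e_m}^\top(H_m-\mathrm i\zeta)^{-1}\nabla_{e_m}$. Then
$$\ln|1+2Y_m|=\ln\left|\frac{\det(H_{m+1}-\mathrm i\zeta)}{\det(H_m-\mathrm i\zeta)}\right|=\int\frac{\xi_m(E)\,E\,dE}{E^2+\zeta^2}\le X_m+\ln\frac8{E_0},$$
where $X_m\ge0$ is the part of the integral over $[0,E_0]$.

By (18), $\sum_mX_m\le48ks$. So $X_m\le s/4$ for all but at most $192k$ values of $m$. Since $\ln(8/E_0)\le s/4$, these $m$ satisfy $2\,\mathrm{Im}\,Y_m\le e^{s/2}$. The spectral expansion of the resolvent gives $2\,\mathrm{Im}\,Y_m\ge\gamma_s(e_m)^2/\zeta$. We obtain the following.

**Statement A2.** *Let $s\ge100k^2$. Whatever the other signs are, the configuration with pattern $\Pi_m$ has $\gamma_s(e_m)\le e^{-s/4}$ for all but at most $192k$ of the values $m=0,\dots,k^2-1$.*

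### A.4. A row between two screens

Let $\Sigma$ be a segment of $a$ consecutive crossings in row $j$, and let $1/a\le\delta\le1/4$. A *screen* above $\Sigma$ consists of one crossing in each column of $\Sigma$, at a height between 1 and $\delta a$ above it. A screen below is defined in the same way. Take one screen on each side, and condition on the screens and on all signs outside $\Sigma$. We require that this leave the law of the signs on $\Sigma$ unchanged.

Let $\theta>0$, and let $g$ be a $\theta$-solution with $|g|\le\theta$ at all but at most $\delta a$ crossings of each screen. Enlarge the two exceptional sets to size $\lfloor\delta a\rfloor$. There are at most $(C/\delta)^{2\delta a}$ choices for them. Fix one choice.

In the rectangle above $\Sigma$, the first column and the screen form a skeleton. Keep the values of $g$ on the first column and at the exceptional crossings, and put zero on the rest of the skeleton. By (16), the resulting exact solution differs from $g$ by at most $(3a)^a\theta$. It belongs to a fixed space of dimension at most $2\delta a$. The same holds below $\Sigma$.

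For each $i$, equations (14) express one of $\alpha_{ij},\beta_{ij}$ through row $j+1$ and the other through row $j-1$. Hence every coordinate of $(\alpha_{ij},\beta_{ij})_i$ is within $\Theta=3(3a)^a\theta$ of the corresponding coordinate of a vector $(\alpha'_i,\beta'_i)_i$ in a subspace $U$. Here $\dim U\le4\delta a$, and $U$ does not depend on the signs on $\Sigma$.

Consider the sets
$$Z_\pm=\{i:\ |\alpha'_i\mp\beta'_i|>2\Theta\}.$$
Each is determined by the position of the point $(\alpha',\beta')/\Theta\in U$ relative to at most $2a$ fixed hyperplanes. Each therefore has at most
$$\sum_{d\le4\delta a}2^d\binom{2a}{d}\le(C/\delta)^{4\delta a}$$
possible values. This is the counting argument used for $\varepsilon$-nets [22].

If $\epsilon_{ij}=\epsilon_{i+1,j}=\pm1$, then $\beta_{ij}=\pm\alpha_{ij}$, and so $i\notin Z_\pm$. A fixed set of more than $\sqrt\delta\,a/2$ indices contains at least $\sqrt\delta\,a/4$ indices of one parity, and these refer to disjoint pairs of signs. The probability that some such $g$ has $|Z_+|$ or $|Z_-|$ greater than $\sqrt\delta\,a/2$ is thus at most
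$$2(C/\delta)^{6\delta a}(1-\bar p^{\,2})^{\sqrt\delta\,a/4}.$$
This is at most $e^{-\delta a}$ when $\delta$ is below a constant $\delta_0(p)$. Outside $Z_+\cup Z_-$ we have $|\alpha_{ij}|,|\beta_{ij}|\le3\Theta$.

**Statement A3.** *Let $1/a\le\delta\le\delta_0$. With probability at least $1-e^{-\delta a}$, the following holds for all $\theta>0$. Every $\theta$-solution with $|g|\le\theta$ at all but at most $\delta a$ crossings of each screen satisfies*
$$|\alpha_{ij}|,\,|\beta_{ij}|\le9(3a)^a\theta \tag{19}$$
*for all but at most $\sqrt\delta\,a$ indices $i$ along $\Sigma$.*

In this event we call $\Sigma$ *regular* for the two screens. If $\epsilon_{ij}\ne\epsilon_{i+1,j}$, then $\beta_{ij}=\pm(g_{ij}+g_{i+1,j})$. At such a sign change, (19) gives the same bound for $|g_{ij}|$.

### A.5. The density of $B_s$

Let $s\ge s_0$, and let $\ell$ be large with $\ell\le L^{1/10}$. Take a horizontal segment $\Sigma$ of $\ell$ crossings in $\Lambda_\ell=[\ell+1,L-\ell]^2$. Put
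$$k=\lfloor(\ln\ell)^{1/3}\rfloor,\qquad\delta=k^{-1/2},\qquad M=\lfloor\sqrt\ell\rfloor .$$

Place a block just above the row of $\Sigma$, so that its bonds avoid that row. Translate it by the vectors $(x,\,10ky+(x\bmod2))$ with $0\le y<M$. These translations preserve the Potts lattice and the law of its signs. Let $x$ run over at most $2\ell$ consecutive integers, chosen so that each $e_m$ visits every column of $\Sigma$. Do the same below $\Sigma$.

This gives at most $4\ell M$ blocks, all within $\delta\ell$ rows of $\Sigma$. The $M$ blocks on one side with a given $x$ have no bonds in common.

For a block $\Gamma$, let $P(m,\Gamma)$ be the probability that $\gamma_s(e_m)>e^{-s/4}$, conditioned on $\Gamma$ carrying $\Pi_m$. Statement A2 gives $\sum_mP(m,\Gamma)\le192k$. We can therefore fix a nonrandom $m$ with
$$\sum_\Gamma P(m,\Gamma)\le768\,\ell M/k .$$

A block carries $\Pi_m$ with probability $\rho\ge\bar p^{\,24k^2}\ge\ell^{-1/4}$. Except with probability $2\ell e^{-\rho M/8}$, every column of $\Sigma$ contains, on each side, the bonds $e_m$ of at least $\rho M/2$ blocks carrying $\Pi_m$. Choose one of them uniformly at random in each column and on each side. In the exceptional event, choose the crossings adjacent to $\Sigma$. The resulting screens do not involve the signs on $\Sigma$.

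Outside the exceptional event, the mean number of screen crossings with $\gamma_s>e^{-s/4}$ is at most
$$\frac2{\rho M}\sum_\Gamma\rho\,P(m,\Gamma)\le C\delta^2\ell .$$
By Markov's inequality and Statement A3, with probability at least $1-C\delta$ there are at most $\delta\ell$ such crossings and $\Sigma$ is regular.

Assume this event and $W_s\ne0$, since otherwise $B_s$ is empty. There is a unit vector $u\in W_s$ with $|(\nabla u)_e|\ge N^{-2}\gamma_s(e)$ for all $e$. Indeed, a uniformly random unit vector violates each of these $N$ conditions with probability at most $N^{-3/2}$. Apply (19) to $g=\nabla u$ with $\theta=e^{-s/4}$.

Put $r=\lceil\delta^{-1/4}\rceil$. Suppose that (19) holds at $i,\dots,i+r-1$ and that the signs at $i,\dots,i+r$ are not all equal. Summing the differences $\alpha$ up to a sign change gives
$$\gamma_s(i,j)\le9rN^2(3\ell)^\ell e^{-s/4}\le e^{-s/5}.$$
The mean fraction of $\Sigma$ lying in $B_s$ is therefore at most
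$$C\delta+r\sqrt\delta+(1-\bar p)^r+r/\ell\le C\delta^{1/4}.$$
Vertical segments are treated by symmetry.

**Statement A4.** *For $s\ge s_0$, large $\ell\le L^{1/10}$, and every segment $\Sigma\subset\Lambda_\ell$ of length $\ell$,*
$$\langle|B_s\cap\Sigma|\rangle\le C\ell\,(\ln\ell)^{-1/24}.$$

Taking $\ell=\lfloor L^{1/10}\rfloor$ and covering $\Lambda_\ell$ by segments, we obtain
$$\langle|B_s|\rangle\le CN(\ln L)^{-1/24}\qquad(s\ge s_0). \tag{20}$$

### A.6. The smallest eigenvalue

Now fix the constant $\delta=\min(\delta_0,\bar p^{\,2}/16)$. Call a segment of length $a\ge1/\delta$ *good* if it has more than $\sqrt\delta\,a$ sign changes and is regular for every pair of screens that are translates of it. By Statement A3 and the binomial tail bound, a segment fails to be good with probability at most $Ce^{-ca}$.

**Crossing a strip.** Consider a rectangle of width $a$ whose rows are good and whose extreme rows are at most $\delta a$ apart. Let $g$ be a $\theta$-solution with $|g|\le\theta$ on one extreme row and at all but at most $\delta a$ crossings of the other.

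Use the extreme rows as screens. Every intermediate row has a sign change at which (19) holds. So every row contains a crossing with $|g|\le9(3a)^a\theta$. The transposed form of (16) gives
$$|g|\le9(3a)^{2a}\theta\quad\text{on the whole rectangle}. \tag{21}$$

**Choosing a centre.** Put $B=B_{s_1}$, $\ell=\lfloor\ln L\rfloor$ and $r_0=\lfloor\ln\ln L\rfloor$. By Statement A4, with high probability the boundary of $\Lambda_\ell$ contains at most $\delta L/10$ points of $B$.

With high probability there is also a crossing $z\in[L/4,3L/4]^2$ such that the squares $Q_r=z+[-r,r]^2$ satisfy, for all $r\ge r_0$:

- (a) $|B\cap Q_r|<(r/r_0)^2$;
- (b) all horizontal and vertical segments of length at least $r/2$ in $Q_{2r}\cap\Lambda$ are good.

Indeed, by the Hardy–Littlewood maximal inequality, (a) fails for at most $Cr_0^2|B|$ centres. By (20), this number has mean $o(N)$. For each centre, (b) fails with probability at most $\sum_{r\ge r_0}Cr^3e^{-cr}=o(1)$.

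**Growing the square.** Let $g$ be the gradient of any unit vector of $W_{s_1}$. By (a), $|g|\le e^{-s_1/5}$ on $Q_{r_0}$. Put $R_r=Q_r\cap\Lambda_\ell$. For $r_0\le r\le L$ the sides of $R_r$ have length at least $r/2$.

Apply (a) to $Q_{2r}$. For some integer $r'\in[r+\delta r/4,\,r+\delta r/2]$, the boundary of $Q_{r'}$ contains at most $20r/(\delta r_0^2)\le\delta r/2$ points of $B$. Each side of $R_{r'}$ lies on this boundary or on the boundary of $\Lambda_\ell$, and the latter case requires $r\ge L/5$. In both cases the side contains at most $\delta r/2$ points of $B$.

We can therefore pass from $R_r$ to $R_{r'}$ by at most four applications of (21): upward, downward, to the left and to the right. The bound on $|g|$ grows by a factor of at most $e^{Cr\ln r}$. The radii increase geometrically until $R_r=\Lambda_\ell$. Hence
$$\gamma_{s_1}\le e^{CL\ln L-s_1/5}\le e^{-s_1/6}\quad\text{on }\Lambda_\ell .$$

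The central cross of $\Lambda$ has only $4\ell$ crossings outside $\Lambda_\ell$. By (17),
$$\nu(s_1)\le C\ell L/s_1\le C/\ln L<1 .$$

So with high probability $\nu(s)=0$ for all $s\ge s_1$. For the remaining part of (13), Statement A1 and (20) give
$$\Big\langle\int_{s_0}^{s_1}\nu(s)\,ds\Big\rangle\le CN\,\frac{\ln\ln L}{(\ln L)^{1/24}}=o(N).$$
Since also $2Ls_0=o(N)$, Markov's inequality yields the statement used in Section 4.1.

**Statement A5.** *For every $0<p<1$, with high probability all eigenvalues of $H$ satisfy $|\lambda|>e^{-L\ln^2L}$. Moreover, $\Xi/N\to0$ in probability.*

## References

1. A. Yu. Grosberg and S. K. Nechaev, J. Phys. A **25**, 4659 (1992).
2. O. A. Vasilyev and S. K. Nechaev, JETP **93**, 1119 (2001); arXiv:cond-mat/0111091.
3. S. K. Nechaev and O. A. Vasilyev, *Topological correlations in trivial knots: new arguments in support of the crumpled polymer globule*, arXiv:cond-mat/0204149.
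4. C. E. Soteros, D. W. Sumners and S. G. Whittington, Math. Proc. Cambridge Philos. Soc. **111**, 75 (1992).
5. H. Chapman, J. Phys. A **50**, 225001 (2017).
6. C. Even-Zohar, J. Hass, N. Linial and T. Nowik, *Universal knot diagrams*, arXiv:1804.09860.
7. C. Even-Zohar, *Models of random knots*, arXiv:1711.10470.
8. M. Ville, *Casson invariant of knots defined by random braids*, arXiv:2611.01188.
9. H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963); A. D. Virtser, Theory Probab. Appl. **24**, 367 (1979).
10. J. Bourgain and C. Kenig, Invent. Math. **161**, 389 (2005).
11. J. Ding and C. K. Smart, Invent. Math. **219**, 467 (2020); L. Li, Commun. Math. Phys. **393**, 151 (2022).
12. L. Buhovsky, A. Logunov, E. Malinnikova and M. Sodin, Duke Math. J. **171**, 1349 (2022).
13. W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983); J. Bourgain and A. Klein, Invent. Math. **194**, 41 (2013).
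14. W. Lück, Geom. Funct. Anal. **4**, 455 (1994).
15. L. Li, S. Liu and L. Zhang, arXiv:2609.30209; S. Ganguly and A. Nachmias, arXiv:2612.35493.
16. L. H. Kauffman, Topology **26**, 395 (1987); *Knots and Physics* (World Scientific, 1991).
17. W. B. R. Lickorish, *An Introduction to Knot Theory* (Springer, 1997).
18. W. M. Schmidt, Ann. of Math. **85**, 430 (1967).
19. B. Bekka, P. de la Harpe and A. Valette, *Kazhdan's Property (T)* (Cambridge University Press, 2008), Appendices F and G.
20. D. Voiculescu, J. Operator Theory **18**, 223 (1987).
21. H. N. V. Temperley and E. H. Lieb, Proc. R. Soc. London A **322**, 251 (1971); R. M. Ziff, S. R. Finch and V. S. Adamchik, Phys. Rev. Lett. **79**, 3447 (1997).
22. D. Haussler and E. Welzl, Discrete Comput. Geom. **2**, 127 (1987).
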